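\documentclass[a4paper]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\newtheorem{tm}{Theorem}[section]
\newtheorem{lm}[tm]{Lemma}
\newtheorem{pr}[tm]{Proposition}
\newtheorem{cor}[tm]{Corollary}
\newtheorem{con}[tm]{Condition}
\newcommand{\Zb}{\mathbb Z}
\newcommand{\Ev}{{\bf E}}
\newcommand{\Pv}{{\bf P}}
\newcommand{\Vv}{{\bf Var}}
\newcommand{\om}{\omega}
\newcommand{\vr}{\varrho}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\de}{\delta}
\newcommand{\ga}{\gamma}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Rc}{\mathcal R}
\newcommand{\Wc}{\mathcal W}

\begin{document}
\title{Growth fluctuations in attractive deposition models\\ without product measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that, in equilibrium, a column of an attractive deposition model grows at most as irregularly as a Poisson process. At every time, the number of bricks laid on it is dominated in convex order by a Poisson variable of the same mean. This holds for all attractive rates on a finite set of columns with bounded height differences, and for every extremal translation invariant equilibrium of a nearest neighbor model on $\Zb$ with bounded gradients. No product measure, convexity or last-passage representation is assumed. On $\Zb$ we deduce that the unknown equilibria have finite compressibility, with sub-Gaussian density fluctuations, wherever the characteristic speed is nonzero. The proofs rest on a general form of the arrival theorem of queueing theory: the stationary flow of bricks is a mixture of complete layers, each laid on a wall in equilibrium. For finite models we also allow removal of bricks.

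\begin{center}{\bf R\'esum\'e}\end{center}
\`A l'\'equilibre, la croissance d'une colonne dans un mod\`ele de d\'ep\^ot attractif est domin\'ee, pour l'ordre convexe, par une variable de Poisson de m\^eme moyenne. Aucune hypoth\`ese de mesure produit ni de convexit\'e n'est n\'ecessaire. En dimension un, nous en d\'eduisons que la compressibilit\'e est finie lorsque la vitesse caract\'eristique est non nulle.
\end{abstract}

\section{Introduction}

Most of what is known about equilibrium fluctuations of deposition models starts from an explicit stationary measure. Ferrari and Fontes \cite{FF} found the asymptotic variance of the current for simple exclusion. Bal\'azs \cite{B} extended their formula to attractive models whose rates satisfy two algebraic identities, which make product measures stationary. The order $t^{2/3}$ along the characteristics was later obtained for some of these models \cite{BS,BKS}, and for other systems with product measures \cite{LNS,KSZ}. All these works use that the stationary wall is a random walk, so that its increments are diffusive.

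Generic attractive rates do not satisfy the identities. The hydrodynamic limit is still known \cite{S,BGRS}, but this theory gives only a law of large numbers for the equilibria. Martingale arguments control growth from a \emph{deterministic} wall \cite{A,C,Su}. They do not control the contribution of a stationary initial wall, which depends on the whole past of the noise. In last-passage percolation the corresponding question is the size of Busemann increments; see \cite{AK,BaS}. Very recent preprints of Armstrong and of Bou-Rabee, Yang and Zhang report scaling limits for planar first- and last-passage models, including a Brownian limit for Busemann increments. We know these only from the summary in \cite[Section 1]{KSZ}. A general attractive model has no representation by optimal paths.

In this paper we obtain diffusive bounds from attractivity alone. In the time direction the bound is an exact inequality with the best possible constant.

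\subsection{The model}

Fix $K\ge1$ and $I=\{0,\dots,K\}$. A \emph{wall} is a sequence $h\in\Zb^\Zb$ with $\om_i:=h_{i-1}-h_i\in I$ for all $i$. A brick is laid on column $i$ with rate $r_i=r(\om_i,\om_{i+1})$. In particle language, a particle jumps from site $i$ to site $i+1$. We assume that $r(y,z)>0$ exactly when $y>0$ and $z<K$, and that
\begin{equation}\label{mon}
r(y,z)\ \text{is nondecreasing in $y$ and nonincreasing in $z$.}
\end{equation}
We call this the \emph{model on the line}. It is the class of \cite{B} with bounded gradients, without the two identities.

A \emph{finite model} has an arbitrary finite set of columns. Its set of walls is
\[
\Wc=\{h\ \text{integer valued}:\ h_y-h_x\le d(x,y)\ \text{for all}\ x\ne y\},
\]
where the $d(x,y)$ are integers. We assume that $\Wc\neq\emptyset$, and that no difference $h_y-h_x$ with $x\ne y$ is constant on $\Wc$. Write $e_x$ for one brick on column $x$, and $h+1$ for the wall raised by one everywhere. The moves $h\to h+e_x$ and $h\to h-e_x$ have rates $p_x(h)$ and $q_x(h)$. These are invariant under $h\to h+1$ and vanish unless both walls are in $\Wc$. We require $p_x(h)>0$ if $h,h+e_x\in\Wc$. Attractivity means
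\begin{equation}\label{att}
h\le h',\ h_x=h'_x\quad\Longrightarrow\quad p_x(h)\le p_x(h'),\quad q_x(h)\ge q_x(h').
\end{equation}
If bricks can be removed, we also require
\begin{equation}\label{comp}
p_y(h)\,q_x(h+e_y)=q_x(h)\,p_y(h-e_x)\qquad(x\ne y).
\end{equation}
This is automatic for pure deposition, that is, for $q\equiv0$. Throughout, $R\ge1$ is an upper bound on all rates.

\subsection{Examples}

\begin{enumerate}
\item {\bf Generalized exclusion processes.} For $K=2$ there are four positive rates. The identities of \cite{B} force $r(2,0)=r(1,0)+r(2,1)$, whereas we allow all rates satisfying \eqref{mon}. The $K$-exclusion process \cite{S} is the case $r(y,z)={\bf1}\{y>0,\,z<K\}$.
\item {\bf Rings and queues in series.} The \emph{ring} with $N$ sites and $0<n<KN$ particles is the finite model obtained by imposing $h_{i+N}=h_i-n$. One may also let the rates depend on the site, drop the bound $K$, or replace the ring by an open chain of queues with finite buffers.
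\item {\bf Surfaces in any dimension.} Let every allowed move at column $x$ have a constant rate $p_x$ or $q_x$. Then \eqref{att} holds. So does \eqref{comp}, because $\Wc$ is closed under maxima and minima. This includes restricted solid-on-solid growth with evaporation on any finite connected graph, and partially asymmetric $K$-exclusion on a ring with arbitrary bond rates.
\end{enumerate}

\subsection{Stationary measures and the flux}

A finite model, viewed modulo vertical shifts, has a unique stationary distribution $\mu$; see Section \ref{sc:bas}. All its columns have the same mean speed $v$. For the ring we denote this speed by $v_N(n)$, and we set $v_N(0)=v_N(KN)=0$.

On the line we use the following result of Bahadoran, Guiol, Ravishankar and Saada \cite[Proposition 3.1]{BGRS}. The extremal translation invariant stationary laws of $\om$ form a family $(\nu_\vr)_{\vr\in\Rc}$, where $\Rc\subset[0,K]$ is closed, and
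\[
\frac1{2k+1}\sum_{|i|\le k}\om_i\longrightarrow\vr\qquad\nu_\vr\text{-a.s.}
\]

\begin{pr}\label{pr:flux}
There is a Lipschitz function $\Hc$ on $[0,K]$ such that, for $N\ge2$ a power of two and all $n$,
\begin{equation}\label{rate}
|v_N(n)-\Hc(n/N)|\le C\sqrt{(\log N)/N}.
\end{equation}
For $\vr\in\Rc$ we have $\Hc(\vr)=\Ev_{\nu_\vr}(r_0)$.
\end{pr}

\subsection{Results}

Let $J(t)=h_0(t)-h_0(0)$, and let $\Pi(\lambda)$ denote a Poisson variable of mean $\lambda$.

\begin{tm}[Main]\label{tm:main}
Start the model on the line from $\nu_\vr$, for any $\vr\in\Rc$. For every $t\ge0$ and every convex function $\vp$,
\[
\Ev\,\vp(J(t))\le\Ev\,\vp\bigl(\Pi(\Hc(\vr)t)\bigr).
\]
In particular, $\Vv(J(t))\le\Ev J(t)$ for all $t$.
\end{tm}

The constant cannot be improved, even for large times. For simple exclusion, the ratio of the variance to the mean tends to $|1-2\vr|$ by \cite{FF}.

Now consider a finite model. Let $v(s)$ be its speed after all removal rates are multiplied by $s$, and put $w=-v'(1)$. We will see that $w\ge0$.

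\begin{tm}[Finite models]\label{tm:fin}
Start a finite model from $\mu$. Fix a column $z$ and let $b=\max_hq_z(h)$. For every $t\ge0$ and every convex $\vp$,
\[
\Ev\,\vp(h_z(t)-h_z(0))\le\Ev\,\vp\bigl(\Pi((v+w+b)t)-\Pi'((w+b)t)\bigr),
\]
where the two Poisson variables are independent. For pure deposition the right-hand side is $\Ev\,\vp(\Pi(vt))$.
\end{tm}

For pure deposition this is an inequality version of Burke's theorem \cite{Bu}, valid without product form. With removal, it bounds fluctuations by a response coefficient. The model with removal rates $sq$ has $w(s)=-sv'(s)$, so $\int_0^1w(s)\,ds\le v(0)-v(1)\le2R$, whatever the size and the dimension of the system.

To pass from time to space, we need the characteristics to cross the columns.

\begin{con}\label{con}
The density $\vr$ lies in $(0,K)$, and as $\de\to0$ the quotient $(\Hc(\vr+\de)-\Hc(\vr))/\de$ has a positive lower limit or a negative upper limit.
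\end{con}

\begin{tm}[Finite compressibility]\label{tm:space}
Assume Condition \ref{con}. Then $\vr\in\Rc$, and there is $c>0$ such that, for all $\ell\ge1$ and $a\ge0$,
\[
\nu_\vr\Bigl(\Bigl|\sum_{i=1}^\ell(\om_i-\vr)\Bigr|\ge a\sqrt\ell\Bigr)\le2e^{-ca^2}.
\]
Consequently, the growth $J^{(V)}(t)=h_{\lfloor Vt\rfloor}(t)-h_0(0)$ seen by an observer of speed $V$ satisfies $\Vv(J^{(V)}(t))\le C(1+|V|)t$ for all $V$ and all $t\ge1$.
\end{tm}

The condition holds whenever the characteristic speed $\Hc'(\vr)$ exists and is nonzero. By the theorem, $\Hc$ is therefore constant on every gap of $\Rc$. So it equals the hydrodynamic flux of \cite{BGRS}, which is defined on gaps by linear interpolation. For $K$-exclusion this flux is concave and positive on $(0,K)$ \cite{S}, so the condition holds at every interior density where the flux is not maximal. For general rates, comparison with a slowed $K$-exclusion process gives $\Hc>0$ on $(0,K)$. As $\Hc(0)=0$, the condition always holds on a set of positive Lebesgue measure.

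Our results are upper bounds. We do not prove a central limit theorem, the existence of a limiting variance, or the order $t^{2/3}$ along the characteristics. Theorem \ref{tm:space} does not cover zero characteristic speed.

Section \ref{sc:flow} contains the main idea. We treat the stationary flow as a linear combination of edges in the space of walls, and show that the maps of the basic coupling preserve it on average. The cancellation comes from exchanging two updates. It is related in spirit to the symmetry between two polymer paths used by Gu and Quastel \cite{GQ} for the KPZ equation. Section \ref{sc:col} proves Theorems \ref{tm:fin} and \ref{tm:main}. Section \ref{sc:sl} proves Proposition \ref{pr:flux}, independently of the other results, and then Theorem \ref{tm:space}. There we compare two nearby densities, as in \cite{B,BS}, but we do not follow individual second class particles.

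\section{The stationary flow and layers}\label{sc:flow}

The first two subsections apply both to finite models and to the line, where $p_x=r_x$ and $q\equiv0$.

\subsection{The basic coupling}\label{sc:bas}

A \emph{mark} $u$ consists of a column $x$, a sign, and a level in $(0,R)$. A positive mark sends $h$ to $uh=h+e_x$ if its level is below $p_x(h)$. A negative mark sends $h$ to $uh=h-e_x$ if its level is below $q_x(h)$. Otherwise $uh=h$. For pure deposition we use only positive marks.

Let $du$ be counting measure on columns and signs, times Lebesgue measure on levels. Marks arrive as a Poisson process of intensity $du\,dt$, and $U_t$ denotes the resulting map from the wall at time $0$ to the wall at time $t$. By \eqref{att}, every mark preserves the order of walls. Marks also commute with vertical shifts.

\begin{lm}\label{lm:fill}
Let $A$ be a finite proper subset of the columns. Laying bricks on $A$ for as long as possible takes any wall $h$ to the highest wall $\hat h$ that agrees with $h$ outside $A$.
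\end{lm}

\begin{proof}
Suppose that the procedure stops at $g\ne\hat h$, and let $x\in A$ maximize $\hat h_x-g_x>0$. Column $x$ is blocked, so $g_x-g_y=d(y,x)$ for some $y\ne x$. Then $\hat h_y-g_y\ge\hat h_x-g_x$, so $y$ is also a maximizer. Continuing, we find a cycle of constraints along which $d$ sums to zero. These constraints are then equalities for every wall, which we excluded.
\end{proof}

Marks of small level lay a brick whenever this is allowed. In a finite model, take $A$ to be all columns but one. By the lemma, sufficiently many sweeps of such marks make all walls equal up to vertical shifts. This happens in a unit time interval with positive probability. Hence all walls almost surely \emph{synchronize}, and the chain modulo shifts converges to a unique stationary law $\mu$.

\subsection{Exchanging two marks}

An \emph{edge} $(h,x)$ is a pair of walls $h,\,h+e_x$. We work with formal linear combinations of edges, and write
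\[
[h,h+e_x]=(h,x),\qquad[h+e_x,h]=-(h,x),\qquad[h,h]=0.
\]
An increasing path of walls is identified with the sum of its edges.

Let $h'=h+e_x$. Since $h\le h'\le h+1$, we have $uh\le uh'\le uh+1$. So there are two possibilities.
\begin{itemize}
\item If $uh'-uh\in\{0,e_x\}$, we put $T_u[h,h']=[uh,uh']$.
\item Otherwise $u$ sits on another column, and it either raises only $h'$ or lowers only $h$. We put $T_u[h,h']=[uh,h]+[h,h']+[h',uh']$.
\end{itemize}
In both cases $T_u[h,h']$ is an increasing path from $uh$ to $uh'$. We extend $T_u$ linearly. The two formulas remain valid with $h$ and $h'$ interchanged.

Applying the successive marks to the edge $(h,x)$ produces a random increasing path $\ga_t(h,x)$ from $U_th$ to $U_t(h+e_x)$. It lays at most one brick on each column.

\begin{lm}\label{lm:ex}
Let $u$ and $u'$ range over all marks on the same finite set of columns. For every wall $h$,
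\[
\iint T_u[h,u'h]\,du\,du'=\iint[uh,u'uh]\,du\,du'.
\]
\end{lm}

\begin{proof}
Put $\Gamma(u,u')=T_u[h,u'h]-[uh,u'uh]$ and $S=\Gamma(u,u')+\Gamma(u',u)$. We show that $S$ integrates to zero.

(i) If the marks sit on the same column $x$, then
\[
S=[uh,uu'h]-[uh,u'uh]+[u'h,u'uh]-[u'h,uu'h].
\]
This is a closed walk on the line $h+\Zb e_x$, so $S=0$. From now on the columns are different.

(ii) If neither mark moves $h$, then $S=0$. If only $u'$ moves $h$, then $\Gamma(u,u')=[u'h,uu'h]=-\Gamma(u',u)$, so $S=0$. The case where only $u$ moves $h$ is symmetric.

(iii) Suppose that both marks move $h$. If each still acts after the other, then $\Gamma(u,u')=\Gamma(u',u)=0$. By \eqref{att}, this is always so for marks of the same sign. This finishes the proof for pure deposition.

(iv) It remains to consider $uh=h+e_y$ and $u'h=h-e_x$. If each mark disables the other, then $\Gamma(u,u')=[uh,h]+[h,u'h]=-\Gamma(u',u)$. If exactly one is disabled, then $k=h+e_y-e_x$ is a wall. Put
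\[
O=[uh,h]+[h,u'h]+[u'h,k]+[k,uh].
\]
The definitions give $S=O$ if only $u$ is disabled, and $S=-O$ if only $u'$ is disabled. After integrating over the levels, the coefficient of $O$ is
\[
\bigl(p_y(h)-p_y(h-e_x)\bigr)q_x(h+e_y)-p_y(h-e_x)\bigl(q_x(h)-q_x(h+e_y)\bigr),
\]
which vanishes by \eqref{comp}.
\end{proof}

\subsection{Decomposition into layers}

Consider a finite model, with walls, edges and paths taken modulo vertical shifts. Its \emph{stationary flow} is
\[
\Phi=\Ev_\mu\int[h,uh]\,du=\Ev_\mu\sum_x\Bigl(p_x(h)\cdot(h,x)-q_x(h)\cdot(h-e_x,x)\Bigr).
\]
A \emph{layer} with \emph{base} $g$ is an increasing path from $g$ to $g+1$. Every stationary flow of a finite chain is a mixture of cycles. The next theorem says that here the cycles can be taken to be layers, and that their bases can be taken to be in equilibrium.

\begin{tm}\label{tm:lay}
There are nonnegative measures $m^+$ and $m^-$ on layers, whose images under the map to the base are $(v+w)\mu$ and $w\mu$, such that
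\begin{equation}\label{lay}
\Phi=\int\ga\,m^+(d\ga)-\int\ga\,m^-(d\ga).
\end{equation}
\end{tm}

\begin{proof}
By Lemma \ref{lm:ex} and stationarity of $\mu$,
\begin{equation}\label{inv}
\int(T_u\Phi-\Phi)\,du=\Ev_\mu\iint\bigl([uh,u'uh]-[h,u'h]\bigr)\,du\,du'=0.
\end{equation}
The linear maps $(h,x)\mapsto\Ev\,\ga_t(h,x)$ form the semigroup generated by $\int(T_u-\mathrm{Id})\,du$. Hence, for every $t$,
\begin{equation}\label{push}
\Phi=\Ev_\mu\sum_xp_x(h)\,\ga_t(h,x)-\Ev_\mu\sum_xq_x(h)\,\ga_t(h-e_x,x).
\end{equation}

After synchronization, $\ga_t(h,x)$ is either empty forever or a layer forever. Let $\alpha(h,x)$ be the probability of the second outcome. For fixed $s$, given that $\ga_s(h,x)$ is a layer, the base $U_th$ converges in law to $\mu$ as $t\to\infty$, by the Markov property. Letting $s\to\infty$, we see that the law of $U_th$, restricted to the event that $\ga_t(h,x)$ is a layer, converges to $\alpha(h,x)\mu$.

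Only finitely many paths can occur. So a subsequential limit of \eqref{push} gives \eqref{lay}, with base measures $v^+\mu$ and $v^-\mu$, where
\[
v^+=\Ev_\mu\sum_xp_x(h)\alpha(h,x),\qquad v^-=\Ev_\mu\sum_xq_x(h)\alpha(h-e_x,x).
\]
Summing the coefficients of the edges on one column gives $v=v^+-v^-$.

It remains to identify $v^-$. Let $L_s$ be the generator with removal rates $sq$, and let $\mu_s$ be its stationary law. The function $\Theta(h)=\lim_t(\Ev_hh_z(t)-vt)$ satisfies
\[
L_1\Theta=v,\qquad\Theta(h+1)=\Theta(h)+1,\qquad\Theta(h+e_x)-\Theta(h)=\alpha(h,x).
\]
Therefore
\[
v(s)=\Ev_{\mu_s}L_s\Theta=v-(s-1)\,\Ev_{\mu_s}\sum_xq_x(h)\alpha(h-e_x,x).
\]
Since $\mu_s$ is continuous in $s$, we get $v^-=-v'(1)=w$.
\end{proof}

\begin{cor}[Arrival inequality]
Consider a finite model of pure deposition, with walls normalized by $h_z=0$. For every nondecreasing function $f$ of the other heights,
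\[
\Ev_\mu\bigl(p_z(h)f(h+e_z-1)\bigr)\le v\,\Ev_\mu f(h)\le\Ev_\mu\bigl(p_z(h)f(h)\bigr).
\]
\end{cor}

\begin{proof}
In a layer with base $g$, the wall just before the brick on column $z$ is at least $g$. The wall just after it is at most $g+1$. Apply \eqref{lay} with $m^-=0$.
\end{proof}

\section{The growth of a column}\label{sc:col}

It suffices to treat convex Lipschitz $\vp$, by monotone approximation. For a function $\psi$ of the wall and a fixed column $z$, put
\[
\Psi(h)=\psi(h+1)-\psi(h),\qquad D(h,x)=\psi(h+e_x)-\psi(h),
\]
and let $\bar D(h,x)=D(h-h_z,x)$. Then $\bar D$ is a function of edges modulo shifts, and we extend it linearly.

If $\Psi$ is nondecreasing, then $D(h-1,x)\le D(h,x)$. Along a layer $\ga$ whose base $g$ has $g_z=0$, column $z$ has height $0$ or $1$. Thus each of its edges satisfies $D(h-1,x)\le\bar D(h,x)\le D(h,x)$. Both bounds telescope, and we obtain
\begin{equation}\label{tel}
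\Psi(g-1)\le\bar D(\ga)\le\Psi(g).
\end{equation}

\subsection{Finite models}

\begin{proof}[Proof of Theorem \ref{tm:fin}]
Let $Y$ be an independent walk, started at $0$, which steps up with rate $\lambda^+=v+w+b$ and down with rate $\lambda^-=w+b$. Normalize the initial wall by $h_z=0$. For $0\le s\le t$ put
\[
\psi(h)=\Ev\,\vp\bigl((U_sh)_z+Y(t-s)\bigr),\qquad F(s)=\Ev_\mu\psi(h).
\]
We must show that $F(t)\le F(0)$. The function $\Psi$ is nondecreasing, because $\vp$ is convex and $U_s$ is monotone and commutes with shifts. With $L$ the generator of the wall, the backward equations give
\begin{equation}\label{der}
F'(s)=\Ev_\mu L\psi(h)-\lambda^+\Ev_\mu\Psi(h)+\lambda^-\Ev_\mu\Psi(h-1).
\end{equation}
Among the moves from $h$, only removal at $z$ uses an edge whose lower wall is not normalized. Therefore
\[
\Ev_\mu L\psi(h)=\bar D(\Phi)+\Ev_\mu\Bigl(q_z(h)\bigl(\Psi(h)-\Psi(h-e_z)\bigr)\Bigr).
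\]
By Theorem \ref{tm:lay} and \eqref{tel}, the first term is at most $(v+w)\Ev_\mu\Psi(h)-w\,\Ev_\mu\Psi(h-1)$. The second is at most $b\,\Ev_\mu(\Psi(h)-\Psi(h-1))$. Hence $F'\le0$.
\end{proof}

\subsection{The infinite line}

On the line a single brick never produces a complete layer. We show that it produces a long piece of one, whose base is nearly in equilibrium.

We first record the finite speed of propagation. Follow the dependence of $(U_th)_0$ backwards in time. Each end of the interval of relevant columns moves outwards when it meets a mark. So there is a random $Z_t$, the maximum of two Poisson variables of mean $Rt$, such that for integer $a$,
\begin{equation}\label{speed}
h\le h'+a\ \text{on}\ [-Z_t,Z_t]\quad\Longrightarrow\quad(U_th)_0\le(U_th')_0+a.
\end{equation}
Moreover, $\Pv(Z_t\ge m)\le2e^{-m}$ for $m\ge8Rt$.

Let the gradients of $h$ have law $\nu_\vr$, and put $v=\Ev r_0$. We may assume $v>0$. Write $\ga_t^x=\ga_t(h,x)$, and let $A_t^x$ be the finite set of columns on which this path lays a brick. A mark has the same effect on $U_th$ and $U_t(h+e_x)$ unless it sits at an end of $A_t^x$ or next to it. So $A_t^x$ is an interval, and once empty it stays empty.

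\begin{lm}\label{lm:line}
For every cylinder function $f$ of the gradients,
\begin{equation}\label{invline}
\sum_x\Ev\Bigl(r_x\sum_{(g,y)\in\ga_t^x}{\bf1}\{y=0\}f(g)\Bigr)=\Ev\bigl(r_0f(h)\bigr).
\end{equation}
Moreover, $\ve_t:=\Ev(r_0{\bf1}\{A_t^0\ne\emptyset\})\to0$ as $t\to\infty$.
\end{lm}

\begin{proof}
Let $\tau_y$ be the translation that moves column $y$ to the origin. The operators
\[
\mathcal T_tf(h)=\Ev\sum_{(g,y)\in\ga_t(h,0)}f(\tau_yg)
\]
form a strongly continuous semigroup on $C(I^\Zb)$. On cylinder functions, its generator $\mathcal G$ differs from $L$ by a bounded operator, which comes from the marks on columns $-1,0,1$. Cylinder functions form a core for $L$ \cite[Theorem I.3.9]{L}, hence also for $\mathcal G$.

Put $\beta(g,y)={\bf1}\{y=0\}f(g)$. By translation invariance,
\[
\Ev(r_0\,\mathcal Gf)=\Ev\iint\beta\bigl(T_u[h,u'h]-[h,u'h]\bigr)\,du\,du'.
\]
Only marks on a finite set of columns contribute. So this vanishes by Lemma \ref{lm:ex} and stationarity, exactly as in \eqref{inv}. Hence $\Ev(r_0\mathcal T_tf)=\Ev(r_0f)$, which is \eqref{invline} by translation invariance.

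Taking $f=1$ gives $\Ev(r_0|A_t^0|)=v$. By Fatou's lemma, on $\{r_0>0\}$ we almost surely have $\liminf_k|A^0_k|<\infty$ along integer times. An interval of length at most $m$ becomes empty within unit time with probability at least some $c(m)>0$. Indeed, by Lemma \ref{lm:fill}, it is enough to have suitable marks on the interval and none next to it. Thus $A_t^0$ eventually becomes empty, almost surely on $\{r_0>0\}$.
\end{proof}

By \eqref{invline} with $f=1$, the formula
\[
\sigma_t(f)=\frac1v\sum_x\Ev\bigl(r_x{\bf1}\{0\in A_t^x\}f(U_th)\bigr)
\]
defines a probability measure on $I^\Zb$. Translation invariance also gives
\begin{equation}\label{ends}
\sum_x\Ev\bigl(r_x{\bf1}\{A_t^x\ \text{has an end in}\ [-m,m]\}\bigr)\le2(2m+1)\ve_t.
\end{equation}

\begin{lm}\label{lm:base}
The averages $T^{-1}\int_0^T\sigma_t\,dt$ converge weakly to $\nu_\vr$.
\end{lm}

\begin{proof}
The indicator ${\bf1}\{0\in A_t^x\}$ can change under a mark, or under a unit translation, only if $A_t^x$ has an end in $[-1,1]$. So for cylinder $f$, \eqref{ends} gives
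\[
\frac{d}{dt}\sigma_t(f)=\sigma_t(Lf)+O(\ve_t),\qquad\sigma_t(f\circ\tau_1)=\sigma_t(f)+O(\ve_t).
\]
Every limit point of the averages is therefore stationary and translation invariant.

Any wall $g$ on $\ga_t^x$ satisfies $U_th\le g\le U_th+1$. So the particle numbers of $g$ and $U_th$ in any interval differ by at most one. Apply \eqref{invline} to $f_k=|(2k+1)^{-1}\sum_{|i|\le k}\om_i-\vr|$. This gives
\[
\sigma_t(f_k)\le\frac Rv\,\nu_\vr(f_k)+\frac1{2k+1},
\]
which tends to zero as $k\to\infty$, uniformly in $t$. Thus a limit point has density $\vr$ almost surely. Being a mixture of the extremal measures, it equals $\nu_\vr$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:main}]
Take $z=0$ and normalize walls by $h_0=0$. First let $\psi$ depend only on the columns in $[-m,m]$, with $\Psi$ nondecreasing. Applying \eqref{invline} at each of these columns gives
\[
\Ev L\psi=\sum_y\Ev\bigl(r_y\bar D(h,y)\bigr)=\sum_x\Ev\bigl(r_x\bar D(\ga_t^x)\bigr).
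\]
If $A_t^x$ misses $[-m,m]$, then $\bar D(\ga_t^x)=0$. If it contains $[-m,m]$, then the upper bound in \eqref{tel} applies, with $g$ the normalized wall $U_th$. By \eqref{ends}, the remaining cases contribute $O(\ve_t)$. Hence $\Ev L\psi\le v\,\sigma_t(\Psi)+O(\ve_t)$. Lemmas \ref{lm:line} and \ref{lm:base} now yield
\begin{equation}\label{gen}
\Ev L\psi\le v\,\Ev\Psi.
\end{equation}

Next let $\psi(h)=\Ev\,\vp((U_sh)_0+Y(t-s))$, where $Y$ is a Poisson process of rate $v$. Define $\psi_m$ in the same way, using only the marks on the columns in $(-m,m)$. Then \eqref{gen} holds for $\psi_m$, and $\psi_m\to\psi$. The increments of $\psi_m$ at column $y$ are bounded by a constant times $\Pv(Z_s\ge|y|)$, which is summable in $y$. So \eqref{gen} holds for $\psi$, by dominated convergence.

As in \eqref{der}, with $\lambda^+=v$ and $\lambda^-=0$, we conclude that $\Ev\,\vp(J(s)+Y(t-s))$ is nonincreasing in $s$. Finally, $v=\Hc(\vr)$ by Proposition \ref{pr:flux}.
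\end{proof}

\section{The growth in non-vertical directions}\label{sc:sl}

In this section $N$ is always a power of two. Constants may depend on the rates and on the density in Condition \ref{con}, but not on $N$.

\subsection{The speed of growth on a ring}

\begin{proof}[Proof of Proposition \ref{pr:flux}]
Let $a_\vr(t)=\Ev h_0(t)$ for the model on the line started from $h_x=-\lfloor\vr x\rfloor$. By \eqref{speed},
\begin{equation}\label{lip}
|a_\vr(t)-a_{\vr'}(t)|\le C(1+t|\vr-\vr'|).
\end{equation}
Start the ring from the same wall with $\vr=n/N$. Put $t_N=N/(32R)$, and let $t\in\{t_N,t_{N/2}\}$. By \eqref{speed} and the tail bound on $Z_t$, every column of the ring has mean growth $a_\vr(t)+O(1)$.

We use the martingale argument of \cite{A,Su}. The function $\chi(h)=\Ev(U_{t-s}h)_x$ has increments $\chi(h+e_y)-\chi(h)\in[0,1]$. So the martingale $\Ev(h_x(t)\,|\,h(s))$, $s\le t$, has jumps in $[0,1]$. Its predictable quadratic variation grows at rate
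\[
\sum_yr_y\bigl(\chi(h+e_y)-\chi(h)\bigr)^2\le L\chi(h)=\Ev\,r_x(U_{t-s}h)\le R.
\]
Bernstein's inequality for martingales gives
\[
\Pv\bigl(|h_x(t)-\Ev h_x(t)|\ge a\bigr)\le2e^{-a^2/(2Rt+2a)}.
\]
Hence
\[
\Ev\max_x|h_x(t)-h_x(0)-a_\vr(t)|\le C\sqrt{N\log N}.
\]
By monotonicity, $\max_x(h_x(kt)-h_x(0))$ is at most a sum of $k$ independent copies of $\max_x(h_x(t)-h_x(0))$. The minimum satisfies the opposite bound. Letting $k\to\infty$, we get
\[
|v_N(n)-a_{n/N}(t)/t|\le C\sqrt{(\log N)/N}.
\]
Use this for both values of $t$, together with \eqref{lip}. It follows that $a_\vr(t_N)/t_N$ converges uniformly in $\vr$, at the rate in \eqref{rate}, to a Lipschitz function $\Hc$. This proves \eqref{rate}.

Under $\nu_\vr$, the ergodic theorem gives $\Ev\max_{|x|\le Z_t}|h_x-h_0+\vr x|=o(t)$. By \eqref{speed}, $t\,\Ev r_0=\Ev J(t)=a_\vr(t)+o(t)$. So $\Ev r_0=\Hc(\vr)$.
\end{proof}

\subsection{Preparatory estimates}

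We use the norm $\|\xi\|=\inf\{c>0:\Ev e^{|\xi|/c}\le2\}$. Conditional expectations do not increase it. Union bounds give
\[
\bigl\|\max_{1\le k\le m}|\xi_k|\bigr\|\le C\log(m+1)\max_k\|\xi_k\|
\]
and, for $\beta>0$,
\begin{equation}\label{union}
\sup_{k\ge0}\|\xi_k^+\|\le A\beta\quad\Longrightarrow\quad\bigl\|\sup_{k\ge0}(\xi_k-k\beta)^+\bigr\|\le C_A\,\beta.
\end{equation}

\begin{lm}\label{lm:chain}
Let $(S_\ell)_{\ell\ge0}$ have stationary increments, with $S_0=0$ and $\|S_1\|\le A$. Let $a\ge1$ and $0<\de\le1$. Suppose that
\[
\|(|S_\ell|-\ve\ell)^+\|\le a/\ve\qquad\text{for all $\ell$ and all }\ve\in[\de/2,1].
\]
Then $\|\sup_\ell(|S_\ell|-\de\ell)\|\le C_A\,a/\de$.
\end{lm}

\begin{proof}
Let $m$ be the largest power of two not exceeding $a/\de^2$. For $\ell\le m$ we have $\|S_\ell\|\le C\sqrt{a\ell}$. To see this, take $\ve=\sqrt{a/\ell}$ if $\ell\ge a$, and use $\|S_\ell\|\le A\ell$ otherwise. Dyadic chaining gives
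\[
\bigl\|\max_{\ell\le m}|S_\ell|\bigr\|\le C\sum_{j\ge0}(j+1)\sqrt{am2^{-j}}\le Ca/\de.
\]
For $km\le\ell<(k+1)m$,
\[
|S_\ell|-\de\ell\le\Bigl(|S_{km}|-\frac{\de km}2\Bigr)^++\max_{i\le m}|S_{km+i}-S_{km}|-k\,\frac{\de m}2.
\]
Apply \eqref{union} with $\beta=\de m/2$, which is comparable to $a/\de$.
\end{proof}

Consider a column $x$ of a stationary ring with speed $v$. For $0<\eta\le1$ put
\[
G_x(\eta)=\sup_{s\ge0}\bigl(|h_x(s)-h_x(0)-vs|-\eta s\bigr).
\]
By Theorem \ref{tm:fin}, $\Ev e^{\lambda(h_x(s)-h_x(0)-vs)}\le e^{Rs\lambda^2}$ for $|\lambda|\le1$. Taking $\lambda=\pm\ve/R$ verifies the assumptions of Lemma \ref{lm:chain} at integer times, with $a$ a constant. Since $h_x$ is nondecreasing, the other times add at most $R$ to the supremum. Hence
\begin{equation}\label{G}
\|G_x(\eta)\|\le C/\eta.
\end{equation}

\subsection{Coupling two densities}

Assume Condition \ref{con}. The map $\om_i\mapsto K-\om_{-i}$ gives a model of the same class, with flux $\Hc(K-\cdot)$. So we may suppose that the lower limit in the condition is positive.

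Let $n=\lfloor\vr N\rfloor$. By \eqref{rate}, there are $\kappa,\de_0\in(0,1]$ such that, for large $N$,
\begin{equation}\label{sec}
\pm\bigl(v_N(n\pm\lfloor\de N\rfloor)-v_N(n)\bigr)\ge\kappa\de\qquad\text{for}\quad N^{-1/3}\le\de\le\de_0.
\end{equation}
Let $\om$ be stationary on the ring with $n$ particles, extended periodically, and put
\[
X_\ell=\sum_{i=1}^\ell\Bigl(\om_i-\frac nN\Bigr),\qquad M_\de=\sup_{\ell\ge0}(|X_\ell|-\de\ell).
\]

Fix $\de$ as in \eqref{sec}, fix a sign, and let $n'=n\pm\lfloor\de N\rfloor$. By \eqref{mon}, the basic coupling also preserves the sitewise order of particle configurations. So there is a sitewise ordered pair $(\tilde\om,\om')$ whose marginals are stationary with $n$ and $n'$ particles. Take this pair independent of $\om$. Let the walls $h,\tilde h,h'$ start with height $0$ at column $0$, and evolve them with the same marks. Tildes and primes indicate which wall a quantity belongs to.

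The initial number of second class particles on the sites $1,\dots,x$ is
\[
Q_x=\sum_{i=1}^x|\om_i'-\tilde\om_i|.
\]

\begin{lm}\label{lm:sec}
There is $c_0\in(0,1/2]$ such that $\|\max_{0\le x\le N}(2c_0\de x-Q_x)\|\le C/\de$.
\end{lm}

\begin{proof}
Fix $x\le N$, and put $m=\lfloor x/2\rfloor$ and $s=m/(8R)$. The initial oscillation of $\tilde h-h'$ on $[0,x]$ is $Q_x$. By \eqref{speed}, outside an event $E$ of probability at most $2e^{-m}$, the difference $\tilde h_m-h'_m$ therefore changes by at most $Q_x$ between times $0$ and $s$. By \eqref{sec}, it changes by at least
\[
\kappa\de s/2-\tilde G_m(\kappa\de/4)-G_m'(\kappa\de/4).
\]
With $c_0=\kappa/(128R)$ we obtain
\[
(4c_0\de x-Q_x)^+\le1+\tilde G_m(\kappa\de/4)+G'_m(\kappa\de/4)+x{\bf1}_E.
\]
By \eqref{G}, the right-hand side has norm at most $C/\de$.

Now put $j=\lceil\de^{-2}\rceil$. Since $Q$ is nondecreasing, for $kj\le x<(k+1)j$ we have
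\[
2c_0\de x-Q_x\le(4c_0\de kj-Q_{kj})+2c_0\de j-k\cdot2c_0\de j.
\]
The lemma follows from \eqref{union} with $\beta=2c_0\de j$.
\end{proof}

The next lemma turns a bound in time into a bound in space.

\begin{lm}\label{lm:key}
For $\de$ as in \eqref{sec}, every $\theta\in(0,1]$ and every $\ell$,
\[
\|(|X_\ell|-\de\ell)^+\|\le C\theta\,\|M_{c_0\de}\|+\frac C{\theta\de},
\]
where $C$ does not depend on $\theta$, $\de$ or $\ell$.
\end{lm}

\begin{proof}
By periodicity we may take $\ell\le N$. Put $\Delta(x,s)=\pm(h'_x(s)-h_x(s))$, with the sign used in $n'$. Then
\[
\Delta(x,0)=\pm(X_x-\tilde X_x)-Q_x,\qquad\Delta(N,s)\le\Delta(0,s).
\]
At each column, $\Delta$ has mean speed $\zeta=\pm(v_N(n')-v_N(n))\ge\kappa\de$. Let $M=\max_{0\le x\le N}\Delta(x,0)\ge0$. Lemma \ref{lm:sec} gives
\begin{equation}\label{M}
\|M\|\le2\|M_{c_0\de}\|+C/\de.
\end{equation}

By attractivity, a mark on a column in $(0,N)$ cannot increase the maximum of $\Delta$ over $[0,N]$. Hence
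\begin{equation}\label{max}
\Delta(\ell,s)\le\max\Bigl\{M,\ \sup_{s'\le s}\Delta(0,s')\Bigr\}\qquad\text{for all }s.
\end{equation}
Let $\eta=\theta\kappa\de/4$ and $\hat G_x=G_x(\eta)+G'_x(\eta)$. For all $s$,
\[
|\Delta(x,s)-\Delta(x,0)-\zeta s|\le2\eta s+\hat G_x.
\]
These bounds hold pathwise, so we may use them in \eqref{max} at the random time $s=M/\zeta$. This gives
\[
\Delta(\ell,0)+M-2\eta s-\hat G_\ell\le M+2\eta s+\hat G_0.
\]
The two terms $M$ cancel, and $4\eta s\le\theta M$. Thus
\[
\Delta(\ell,0)\le\theta M+\hat G_0+\hat G_\ell.
\]

Since $\om'$ is independent of $\om$, we have $\Ev(\Delta(\ell,0)\,|\,\om)\ge\pm X_\ell-\de\ell$. Taking conditional expectations,
\[
\|(\pm X_\ell-\de\ell)^+\|\le\theta\|M\|+\|\hat G_0\|+\|\hat G_\ell\|.
\]
Use \eqref{G} and \eqref{M}, and add the bounds for the two signs.
\end{proof}

\subsection{Density fluctuations}

\begin{proof}[Proof of Theorem \ref{tm:space}]
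Put $B(\de)=\sup_{\de\le\de'\le1}\de'\|M_{\de'}\|$. This function is nonincreasing, and $B\le CN$ because $|X_\ell|\le KN$.

Let $c_1=c_0/2$ and $2N^{-1/3}\le\de\le\de_0$. By Lemma \ref{lm:key}, for all $\ell$ and all $\ve\in[\de/2,1]$,
\[
\|(|X_\ell|-\ve\ell)^+\|\le\frac C\ve\Bigl(\theta B(c_1\de)+\frac1\theta\Bigr).
\]
For $\ve>\de_0$ this follows from the case $\ve=\de_0$, after enlarging $C$. Apply Lemma \ref{lm:chain} at every $\de'\in[\de,1]$. We obtain
\[
B(\de)\le C_1\theta B(c_1\de)+C_1/\theta,
\]
with $C_1\ge1$ independent of $\theta$. Choosing $\theta=c_1^4/C_1$ gives
\[
B(\de)\le c_1^4B(c_1\de)+C.
\]
Iterate this up to the first $k$ with $c_1^k\de<2N^{-1/3}$. Then
\[
B(\de)\le C+c_1^{4k}\,CN\le C+C\de^{-4}N^{-1/3}.
\]
So $\limsup_NB(\de)<C_2$, with one constant $C_2$ for all $\de\in(0,\de_0]$.

Let $\nu$ be a weak limit point of the laws of $\om$ as $N\to\infty$. It is stationary and translation invariant for the model on the line. For $\de\le\de_0$,
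\[
\nu\Bigl(\Bigl|\sum_{i=1}^\ell(\om_i-\vr)\Bigr|\ge y\Bigr)\le2\exp\Bigl(-\frac{\de(y-\de\ell)}{C_2}\Bigr).
\]
Only $0<y\le K\ell$ matters. The choice $\de=\de_0y/(2K\ell)$ bounds the right-hand side by $2e^{-cy^2/\ell}$. In particular, $\nu$ has density $\vr$ almost surely. By the classification of stationary measures, $\vr\in\Rc$ and $\nu=\nu_\vr$.

Finally, $J^{(V)}(t)-J(t)$ is, up to sign, the number of particles on $|\lfloor Vt\rfloor|$ consecutive sites at time $t$. The bound on $\Vv(J^{(V)}(t))$ follows from the tail estimate, stationarity and Theorem \ref{tm:main}.
\end{proof}

\end{document}
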